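# The finite basis problem for finite nilpotent loops and Mal'cev algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a commutative nilpotent loop of order 36 whose identities have no finite basis. This answers the question left open by the finite basis theorems of Vaughan-Lee (1983) and Freese and McKenzie (1987). We also prove that every finite nilpotent Mal'cev algebra that is a subdirect product of algebras with Sylow towers is finitely based. This covers all finite nilpotent Mal'cev algebras of class two, of Fitting length two, or of squarefree order. Together the two theorems determine exactly which sequences of primes along a central series force a finite basis.

## 1. Introduction

Outside group theory there are two notions of nilpotence. One uses nested binary commutators. The other uses higher commutators: those of Higgins in categorical algebra, and those of Bulatov in universal algebra, where it is called *supernilpotence*. Simeu and Van der Linden [SV] proved that the nested and Higgins notions agree in algebraically coherent semi-abelian categories. For loops they differ. One therefore wants to know which theorems on nilpotent groups survive under the weaker, nested hypothesis. We treat the finite basis theorem.

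All algebras have finitely many basic operations. An algebra is *finitely based* if its identities follow from finitely many of them. A *Mal'cev algebra* has a term $m$ with $m(x,y,y)=x=m(y,y,x)$. Loops are Mal'cev algebras, and so are all nilpotent algebras in congruence modular varieties [FM, Theorem 6.2]. "Nilpotent" always has the nested meaning, which for loops is central nilpotence.

### Previous results

Vaughan-Lee [VL] and Freese and McKenzie [FM, Theorem 14.16] proved that a finite nilpotent Mal'cev algebra is finitely based if it is a direct product of algebras of prime power order. These products are exactly the finite supernilpotent Mal'cev algebras [Ke, AMu].

Whether the product hypothesis can be dropped has remained open, even for loops [KM, §3]. Vaughan-Lee proposed a loop of order 12 and class two as a possible counterexample, but Mayr [Ma] proved that it is finitely based. Kompatscher and Mayr [KM] proved that nilpotent loops of order $pq$, with $p,q$ prime, are finitely based.

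### New results

A finite algebra has *pattern* $(p_1,\dots,p_n)$, where the $p_i$ are primes, if it has congruences $1=\alpha_0\ge\dots\ge\alpha_n=0$ such that every class of $\alpha_{i-1}/\alpha_i$ has size a power of $p_i$ (possibly 1). It has a *Sylow tower* if it has a pattern consisting of distinct primes.

**Theorem A.** *Let $p\ne q$ be primes and let $r\ge3$ be a power of $p$. There is a commutative nilpotent loop $L$ of order $r^2q^2$, class at most three and pattern $(p,q,p)$ that is not finitely based. Neither is $L\times G$, for any group $G$.*

Taking $r=3$ and $q=2$ gives order 36.

**Theorem B.** *A finite nilpotent Mal'cev algebra that is a subdirect product of algebras with Sylow towers is finitely based.*

The primes may occur in different orders in different factors.

**Corollary C.** *Let $p_1,\dots,p_n$ be primes with $p_i\neq p_{i+1}$. The following are equivalent.*

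1. *The $p_i$ are pairwise distinct.*
2. *Every finite nilpotent Mal'cev algebra with this pattern is finitely based.*
3. *Every finite commutative nilpotent loop with this pattern is finitely based.*

**Corollary D.** *A finite nilpotent Mal'cev algebra $A$ is finitely based in each of the following cases.*

1. *$A$ has class at most two.*
2. *$A$ has Fitting length at most two, that is, it has a supernilpotent congruence $\alpha$ with $A/\alpha$ supernilpotent.*
3. *$|A|$ is squarefree.*

By Theorem A, the bound two is best possible in both (1) and (2).

Section 2 proves Theorem A and is independent of the rest. Sections 3–6 prove Theorem B. The idea of studying central extensions through spaces of functions closed under substitution comes from [Ma, KM]; see also [Wy]. We prove the finiteness properties of such spaces that a general theorem requires.

## 2. Proof of Theorem A

Define $\alpha:\mathbb Z_r^2\to\mathbb Z_q$ by $\alpha(x,x')=1$ if $x+x'=0$ and $2x\ne0$, and $\alpha(x,x')=0$ otherwise. Define $\delta:\mathbb Z_q\to\mathbb Z_r$ by $\delta(0)=0$ and $\delta(y)=1$ for $y\neq0$.

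Let $M=\mathbb Z_r\times\mathbb Z_q\times\mathbb Z_r$, with product
$$(x,y,w)(x',y',w')=\big(x+x',\ y+y'+\alpha(x,x'),\ w+w'+x\delta(y')+x'\delta(y)\big).$$
Let $L=\mathbb Z_r\times\mathbb Z_q\times\mathbb Z_q\times\mathbb Z_r$, with product
$$\begin{aligned}(x,y,z,w)(x',y',z',w')=\big(&x+x',\ \ y+y'+\alpha(x,x'),\ \ z+z'+\alpha(x,x'),\\ &w+w'+x(\delta(y')-\delta(z'))+x'(\delta(y)-\delta(z))\big).\end{aligned}$$

Both are commutative loops with the zero tuple as identity, since equations can be solved one coordinate at a time. In $L$ the elements $(0,0,0,w)$ are central. Modulo these, the elements with $x=0$ are central, and the remaining quotient is $\mathbb Z_r$. So $L$ has class at most three and pattern $(p,q,p)$.

**Step 1: term operations.** By induction on terms, every loop term $t$ acts on $M$ as
$$t^M=\big(\lambda(\mathbf x),\ \lambda(\mathbf y)+g(\mathbf x),\ \lambda(\mathbf w)+H(\mathbf x,\mathbf y)\big),$$
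where $\lambda$ is an integral linear form and $g,H$ are functions. The pairs in $M^2$ with equal first coordinates form a subloop, and
$$((x,y,w),(x,z,w'))\mapsto(x,y,z,w-w')$$
is a homomorphism from it onto $L$. Hence
$$t^L=\big(\lambda(\mathbf x),\ \lambda(\mathbf y)+g(\mathbf x),\ \lambda(\mathbf z)+g(\mathbf x),\ \lambda(\mathbf w)+H(\mathbf x,\mathbf y)-H(\mathbf x,\mathbf z)\big).$$
It follows that
$$L\models t\approx1\iff t^M=(0,0,H(\mathbf x))\ \text{ for a function } H \text{ of }\mathbf x\text{ alone}.\tag{1}$$

**Step 2: a family of identities.** Write $X^{-1}=X\backslash1$, and put
$$a(X)=\big((XX)X^{-1}\big)\backslash X,\qquad b_n=a(X_1)\cdots a(X_n),\qquad t_n=X_0\backslash\big((X_0b_n)b_n^{-1}\big),$$
where $b_n$ is bracketed from the left. Every group satisfies $t_n\approx1$.

Put $\nu(x)=\alpha(x,-x)$, so that $\nu(0)=0$ and $\nu(1)=1$. For $X=(x,y,w)\in M$ we have $X^{-1}=(-x,-y-\nu(x),*)$. Since $\alpha(x,x)=\alpha(2x,-x)=0$, we get $(XX)X^{-1}=(x,y-\nu(x),*)$, and so $a(X)=(0,\nu(x),*)$.

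For $b=(0,g,\omega)$ we have $b^{-1}=(0,-g,-\omega)$ and $(Xb)b^{-1}=(x,y,w+2x\delta(g))$. Therefore
$$t_n^M=(0,0,H_n),\qquad H_n=2x_0\,\delta\big(\nu(x_1)+\dots+\nu(x_n)\big).$$
By (1), $L$ satisfies $t_n\approx1$ for every $n$.

**Step 3: degrees.** Say that $H:\mathbb Z_r^n\to\mathbb Z_r$ has *degree less than $d$* if all its $d$-fold differences vanish. The augmentation ideal of the group ring of a finite $p$-group over $\mathbb Z_r$ is nilpotent. So for each $k$ there is $d(k)$ such that every function $\mathbb Z_r^k\to\mathbb Z_r$ has degree less than $d(k)$. The same then holds for its composite with any linear map $\mathbb Z_r^n\to\mathbb Z_r^k$.

The $H_n$ have unbounded degree. To see this, regard $\delta$ as a $q$-periodic function on $\mathbb Z$. The difference of $H_n$ in the unit directions $x_1,\dots,x_n$, at the point $(1,0,\dots,0)$, is $2\Delta^n\delta(0)$. This is nonzero whenever $\Delta^n\delta(0)\not\equiv0\pmod p$.

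Suppose that $\Delta^n\delta(0)\equiv0\pmod p$ for all $n\ge p^e$. Newton's formula then gives
$$1=\delta(p^e)=\sum_{n=0}^{p^e}\binom{p^e}{n}\Delta^n\delta(0)\equiv\delta(0)=0\pmod p,$$
a contradiction.

**Step 4: no finite basis.** Fix $k$, and choose $n$ such that $H_n$ does not have degree less than $d(k)$. Let $F$ be the loop of term operations of $M$ in $X_0,\dots,X_n$. Let $N$ consist of its elements of the form $(0,0,H(\mathbf x))$ with $H$ of degree less than $d(k)$. This is a subgroup of the centre of $F$, so it is normal.

Every loop identity is equivalent to one of the form $t\approx1$. Suppose that $t\approx1$ has $k$ variables and holds in $L$. By (1), for all $f_1,\dots,f_k\in F$,
$$t(f_1,\dots,f_k)=\big(0,0,H(\lambda_1(\mathbf x),\dots,\lambda_k(\mathbf x))\big)\in N,$$
where $\lambda_i$ is the first coordinate of $f_i$. Thus $F/N$ satisfies all $k$-variable identities of $L$. It fails $t_n\approx1$, because $t_n^M\notin N$.

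Hence no variety that contains $L$ and satisfies all $t_n\approx1$ is finitely based. This applies to the varieties generated by $L$ and by $L\times G$. ∎

## 3. Central congruences

From now on, fix a finite signature and a term $m$ that is a Mal'cev term in all algebras considered. Constants are treated as constant unary operations. We write $\mathsf V(A)$ for the variety generated by $A$. For a pair $e=(a,b)$ of elements, put $s_e(x)=m(a,b,x)$.

We use the standard description of a central congruence $\zeta$ of an algebra $D$ [FM, Chapters 5 and 7]. The maps $s_e$ with $e\in\zeta$ form an abelian group $T(\zeta)$, which acts regularly on each $\zeta$-class. We write $a-b$ for $s_{(a,b)}$, and $u+x$ for the action. The group $T(\zeta)$ is also an algebra of our signature, and every term $t$ satisfies
$$t(u_1+a_1,\dots,u_n+a_n)=t(u_1,\dots,u_n)+t(a_1,\dots,a_n).\tag{2}$$

This algebra is *linear*, meaning that its operations are additive and $m(u,v,w)=u-v+w$. It lies in $\mathsf V(D)$, being the image of $\zeta\le D^2$ under $(a,b)\mapsto a-b$. The congruences below $\zeta$ are the orbit relations of the subgroups of $T(\zeta)$ that are subalgebras. We call $T(\zeta)$ the *layer* of $\zeta$.

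We write a central series as a chain of surjections $D=D_c\to\dots\to D_0$ with central kernels and $|D_0|=1$. Its $j$th layer is that of the kernel of $D_j\to D_{j-1}$. In a finite nilpotent algebra, a minimal congruence is central and its layer is elementary abelian. So every chain of congruences refines to a central series with elementary abelian layers.

For a binary term $r$ and a pair $e=(a,b)$, put $re=(r(a,b),r(b,b))$. Note that $r(r'e)=r''e$ for a binary term $r''$. For a basic translation $\tau(x)=f(c_1,\dots,x,\dots,c_l)$, put $r_\tau(x,y)=f(y,\dots,x,\dots,y)$. By (2),
$$\tau\circ s_e=s_{r_\tau e}\circ\tau\qquad\text{whenever $e$ lies in a central congruence.}\tag{3}$$

In the next two lemmas, $\mathcal W$ is a variety with only finitely many inequivalent binary terms. The first follows the method of [FM, Chapter 14].

**Lemma 1.** *Let $\mathcal U\subseteq\mathcal W$ be finitely based. For $D\in\mathcal W$, let $\theta(D)$ be the least congruence with quotient in $\mathcal U$. Put $\mathcal U^+=\{D\in\mathcal W:\theta(D)\text{ is central}\}$.*

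1. *$\mathcal U^+$ is defined within $\mathcal W$ by finitely many identities.*
2. *There is a finite set $\Sigma$ of identities of $\mathcal U$ such that, for all $D\in\mathcal U^+$, the group $T(\theta(D))$ is generated by the values $u(\mathbf a)-v(\mathbf a)$ with $(u\approx v)\in\Sigma$.*

*Proof.* Suppose that $e=(a,b)$ and that the equation in (3) holds for all the pairs $re$ and all $\tau$. Given a term $t(x,\mathbf y)$, change the occurrences of $x$ from $b$ to $a=s_e(b)$ one at a time. This gives
$$t(a,\mathbf c)=s_{r_1e}\cdots s_{r_le}\,t(b,\mathbf c),$$
where the $r_i$ do not depend on $\mathbf c$. So $t(b,\mathbf c)=t(b,\mathbf c')$ implies $t(a,\mathbf c)=t(a,\mathbf c')$. If the same equations hold for $(b,a)$, then $(a,b)$ lies in the centre by definition. Conversely, pairs in the centre satisfy all these equations. Imposing them on the two sides of each identity in a finite basis of $\mathcal U$ proves (1).

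Let $\Sigma$ consist of the identities $r(u,v)\approx r(v,v)$, with $r$ binary and $u\approx v$ in that basis. The subgroup generated by their values is closed under the maps $z\mapsto f(0,\dots,z,\dots,0)$, so it is a subalgebra. Its orbit congruence contains the generating pairs of $\theta(D)$. This proves (2). ∎

**Lemma 2.** *Suppose that the members of $\mathcal W$ are nilpotent of class at most $c$. There is a finite set $\Pi$ of terms such that, for all $D\in\mathcal W$ and $a,b\in D$, the congruence $\operatorname{Cg}(a,b)$ is generated as an equivalence relation by the pairs*
$$\big(P(a,b,\mathbf c),\,P(b,b,\mathbf c)\big),\qquad P\in\Pi,\quad \mathbf c\text{ a tuple in } D.$$

*Proof.* Let $S_0$ consist of the pairs $re$ with $e=(a,b)$. Let $S_{j+1}$ consist of the pairs $re'$, where
$$e'=\big(\tau s_e(x),\ s_{r_\tau e}\tau(x)\big)$$
for some $e\in S_j$, $x\in D$ and basic translation $\tau$. All these pairs lie in $\operatorname{Cg}(a,b)$. By (3), each step moves one term down the lower central series. So $S_j$ consists of diagonal pairs for $j\ge c$.

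Let $\sim$ be the equivalence relation generated by the pairs $(s_e(x),x)$ with $e\in S_0\cup\dots\cup S_{c-1}$. It contains every $S_j$, since $s_{(a',b')}(b')=a'$. Moreover
$$\tau s_e(x)\sim s_{r_\tau e}\tau(x)\sim\tau(x),$$
so $\sim$ is a congruence. Hence it equals $\operatorname{Cg}(a,b)$. Its generating pairs are given by finitely many terms, and $s_e(x)$ becomes $x$ when $a$ is replaced by $b$. ∎

**Lemma 3.** *Let $D=D_c\to\dots\to D_0$ be a central series of a finite algebra, with layers $U_1,\dots,U_c$. The maps $s_e$, $e\in D^2$, generate a transitive permutation group $\Gamma(D)$, which acts compatibly on all quotients of $D$. If $g\in\Gamma(D)$ fixes a point of $D_j$, then $g^{|U_{j+1}|\cdots|U_c|}$ fixes every point of $D$ above it.*

*Proof.* Each $s_e$ preserves congruences. By (2), the map it induces on $D_i$ commutes with $U_i$. So it is a permutation, by induction on $i$. An element fixing a point of $D_{i-1}$ acts on the fibre above it in $D_i$ as an element of $U_i$. Iterating gives the last claim. Transitivity holds because $s_{(a,b)}(b)=a$. ∎

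**Lemma 4.** *If a subalgebra $S$ of a nilpotent algebra $D$ maps onto $D/[1,1]$, then $S=D$.*

*Proof.* We may assume that $D$ is not abelian. Let $\zeta\le[1,1]$ be the last nonzero term of its lower central series. By induction on the class, $D=T(\zeta)+S$. Put $T_0=\{a-b:(a,b)\in\zeta\cap S^2\}$. By (2), the rule $u+s\mapsto u+T_0$ defines a homomorphism from $D$ to the abelian algebra $T(\zeta)/T_0$. It is constant on $\zeta$-classes, so $T_0=T(\zeta)$ and $S=D$. ∎

## 4. A Noetherian property

Fix a prime $p$, and let $\Bbbk$ be an algebraic closure of $\mathbb F_p$. A *module* $M$ assigns a $\Bbbk$-vector space $M(X)$ to every finite nonempty set $X$ of variables. It also assigns, functorially, a linear map $M(X)\to M(Y)$ to every substitution of terms in $Y$ for the variables in $X$.

A module is *finitely generated* if it is spanned by the substitution instances of finitely many elements. It is *Noetherian* if all its submodules are finitely generated, or equivalently if they satisfy the ascending chain condition. We use the same words over $\mathbb Z$ and $\mathbb F_p$.

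We need three examples.

- If $F(X)$ are the free algebras of a variety, then $\Bbbk[F^k]$ is the module with basis $F(X)^k$ at $X$.
- For a finite algebra $C$, let $I_C(X)$ be the space of all functions $C^X\to\Bbbk$.
- For a finite linear algebra $U$, let $P_U(X)$ have as basis the complex characters of the group $U^X$.

**Proposition 5.** *If $C$ is a finite nilpotent algebra of order prime to $p$, and $U$ is a finite linear algebra, then $I_C\otimes P_U$ is Noetherian.*

We use leading terms and Higman's lemma, as in [AMM] and [SS]; see also [PS]. The new difficulty is to construct a basis and substitutions that respect leading terms when $C$ is not abelian.

*Proof.* **Step 1: lifting substitutions.** For a finite index set $X$, let $F\langle X\rangle$ be the free algebra of $\mathsf V(C\times U)$ on $x_0$ and the $x_a$, $a\in X$. It is finite and nilpotent. Given $\pi:Y\to X$, say that a homomorphism $F\langle X\rangle\to F\langle Y\rangle$ has *type* $\pi$ if, modulo $[1,1]$, it is given by
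$$x_0\mapsto x_0,\qquad x_a\mapsto\sum_{\pi(y)=a}(x_y-x_0)+x_0 .$$
Homomorphisms of every type exist, and types compose. We claim:

$(*)$ *Let $\pi:Y\to X$ be surjective and let $\pi':Y'\to Y$. If $\rho$ has type $\pi$ and $\rho'$ has type $\pi\pi'$, then $\rho'=\sigma\rho$ for some $\sigma$ of type $\pi'$.*

Choose a transversal $Y_0$ of the fibres of $\pi$. The elements $\rho(x_0)$, $\rho(x_a)$ for $a\in X$, and $x_y$ for $y\in Y\setminus Y_0$ generate $F\langle Y\rangle$ modulo $[1,1]$. By Lemma 4 they generate $F\langle Y\rangle$. They are free generators, because a surjective endomorphism of a finite algebra is bijective. Define $\sigma$ on them so that $\sigma\rho=\rho'$ and $\sigma(x_y)=\sigma_0(x_y)$ for $y\in Y\setminus Y_0$, where $\sigma_0$ is any homomorphism of type $\pi'$. Then $\sigma$ agrees with $\sigma_0$ modulo $[1,1]$, which proves $(*)$.

**Step 2: weights.** Take a central series $C=C_t\to\dots\to C_0$ with layers $U_1,\dots,U_t$, and put $U_0=U$. Let $\Omega_j$ be the character group of $U_j$, with values in $\Bbbk^\times$ for $j\ge1$ and in $\mathbb C^\times$ for $j=0$.

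Work with the variables $x_0,\dots,x_n$. Every character of $U_j^{n+1}$ has a unique expression
$$\mathbf u\mapsto c(u_0)\prod_{i=1}^n w(i)(u_i-u_0),\qquad c\in\Omega_j,\quad w:[n]\to\Omega_j.$$
Call $(c,w)$ its *weight*. A homomorphism of type $\pi$ changes the weight $(c,w)$ to $(c,w\pi)$.

For $j\ge1$, the group $U_j^{n+1}$ has order prime to $p$. It acts freely on $C_j^{n+1}$, with orbit set $C_{j-1}^{n+1}$. So $I_{C_j}$ is the direct sum of its weight spaces. Each weight space contains a nowhere zero function $e$, and equals $e\,I_{C_{j-1}}$ for every such $e$.

**Step 3: a basis.** An *index* is a tuple $\lambda=(\lambda_t,\dots,\lambda_0)$ of weights $\lambda_j=(c_j,w_j)$. Let $X_j$ be the image of the map $w^j=(w_t,\dots,w_j)$ on $[n]$. Fix the following choices once and for all.

- For $j<t$, a homomorphism $\kappa_j:F\langle X_{j+1}\rangle\to F\langle X_j\rangle$ whose type is the projection $X_j\to X_{j+1}$. It depends only on $X_j$.
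- For $j\ge1$, a nowhere zero function $\varepsilon_j$ on $C_j^{\{0\}\sqcup X_j}$ whose weight consists of $c_j$ and the projection $X_j\to\Omega_j$. It depends only on $(c_j,X_j)$.

Using $(*)$, choose successively for $j=t,\dots,0$ homomorphisms $\rho_j:F\langle X_j\rangle\to F\langle[n]\rangle$ of type $w^j$, depending only on $w^j$, with $\rho_j\kappa_j=\rho_{j+1}$. For $j\geq1$, put $e_j=\rho_j(\varepsilon_j)$. This is a nowhere zero function of weight $\lambda_j$, and it depends only on $\lambda_t,\dots,\lambda_j$. By Step 2, the elements
$$b_\lambda=e_te_{t-1}\cdots e_1\otimes[\lambda_0]$$
form a basis of $I_C\otimes P_U$ at $\{x_0,\dots,x_n\}$.

**Step 4: leading indices.** Order each $\Omega_j$ arbitrarily. Order weights lexicographically, and order indices lexicographically with $\lambda_t$ first.

Call a surjection $\pi:[n']\to[n]$ *ordered* if $\min\pi^{-1}(i)$ increases with $i$. Composition with such a map preserves the strict order of weights. Write $\lambda\preceq\lambda'$ if there is an ordered surjection $\pi$ with $c'_j=c_j$ and $w_j'=w_j\pi$ for all $j$.

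In that case the two indices have the same sets $X_j$. By $(*)$ there is $\sigma$ of type $\pi$ with $\sigma\rho_0=\rho'_0$. Then $\sigma\rho_j=\rho_j'$ for all $j$, so $\sigma e_j=e_j'$ and $\sigma b_\lambda=b_{\lambda'}$.

Now let $\mu<\lambda$, with the first difference at position $j$. If $j\geq1$, then $b_\mu=e_t\cdots e_{j+1}\,g\otimes[\mu_0]$, where $g\in I_{C_j}$ has weight $\mu_j<\lambda_j$. The function $\sigma g$ has weight less than $\lambda_j'$. So $\sigma b_\mu$ is a combination of elements $b_{\mu'}$ with $\mu'<\lambda'$. The same conclusion is immediate if $j=0$.

Hence the largest indices occurring in the nonzero elements of a submodule form an upward closed set for $\preceq$. Two nested submodules with the same such set are equal.

**Step 5: $\preceq$ is a well-quasi-order.** Given an infinite sequence of indices, pass to a subsequence on which the $c_j$ and the set $X_0$ are constant. In each word $w^0$, mark the first occurrence of every letter. By Higman's lemma [Hi], some marked word $w$ embeds in a later one $w'$, by an increasing map $\iota$.

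Put $\pi(\iota(i))=i$. Send every other position of $w'$ to the first position of the same letter in $w$. Then $w'=w\pi$ and $\min\pi^{-1}(i)=\iota(i)$, so $\pi$ is ordered.

Upward closed sets therefore satisfy the ascending chain condition, and so do submodules. ∎

Call a module *tame* if it has a finite filtration whose factors are subquotients of modules as in Proposition 5. Tame modules are Noetherian, and they are closed under submodules, quotients and extensions. They are also closed under tensor products, since $I_C\otimes I_{C'}=I_{C\times C'}$ and $P_U\otimes P_{U'}=P_{U\times U'}$.

## 5. A local-to-global principle

In Sections 5 and 6, let $B=B_c\to\dots\to B_0$ be a central series of a finite algebra, with layers $U_j$. **Assume that every $B_j$ is finitely based.**

Let $F_j(X)$ be the free algebra of $\mathsf V(B_j)$ on $X$, that is, the algebra of term operations of $B_j$. The kernel of $F_j(X)\to F_{j-1}(X)$ is central, and its layer $Z_j(X)$ embeds in a power of $U_j$. By Lemma 1(2), there is a finite set $\Sigma_j$ of identities of $B_{j-1}$ whose values generate $Z_j(X)$ for every $X$.

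Fix $k\geq1$. A function $\varphi:F_j(X)^k\to\Bbbk$ has *rank at most $R$* if it is a sum of functions, each of which factors through $(F_j(X)/\theta)^k$ for some congruence $\theta$ with at most $R$ classes. The number of summands is unrestricted. Rank is submultiplicative, and it does not increase under composition with homomorphisms.

Say that $\varphi$ has *$N$-local rank at most $R$* if $\varphi\sigma$ has rank at most $R$ for every homomorphism $\sigma:F_j(Y)\to F_j(X)$ with $|Y|\le N$.

**Proposition 6.** *Suppose that $p\nmid|B_j|$. For every $R$ there are $N$ and $R'$, independent of $X$, such that every function on $F_j(X)^k$ of $N$-local rank at most $R$ has rank at most $R'$.*

*Proof.* We use induction on $j$. The case $j=0$ is trivial. Write $F=F_j(X)$ and $Z=Z_j(X)^k$. Let $R_1$ be the order of the free algebra of $\mathsf V(B_j)$ on $R$ generators. We take $N=N_1+2k$, where $N_1$ satisfies two lower bounds given below, both independent of $X$. Let $\varphi$ have $N$-local rank at most $R$.

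**Step 1: reduction to an eigenfunction.** A translate of $\varphi$ by an element of $Z$ has the form $\mathbf a\mapsto\varphi(m(\mathbf b,\mathbf b',\mathbf a))$. Assigning $2k$ new variables to $\mathbf b,\mathbf b'$ shows that it has $N_1$-local rank at most $R$.

Since $p\nmid|Z|$, the function $\varphi$ is a sum of eigenfunctions for $Z$, each a linear combination of translates. It therefore suffices to treat a nonzero eigenfunction $\varphi$ of $N_1$-local rank at most $R$. Let $\chi$ be its character.

**Step 2: the character locally.** Write the identities of $\Sigma_j$ in a common list of $l$ variables. For $\mathbf b\in F^l$, let $\mu(\mathbf b)$ list the values of $\chi$ on the elements $u(\mathbf b)-v(\mathbf b)$, for $(u\approx v)\in\Sigma_j$, placed in each of the $k$ coordinates. The function $\mu$ determines $\chi$.

Suppose that $\sigma:F_j(Y)\to F$ satisfies $|Y|\le N_1$ and $\varphi\sigma\ne0$. We claim that $\mu\sigma$ factors through a single congruence with at most $R$ classes.

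The function $\varphi\sigma$ is an eigenfunction for $Z_j(Y)^k$, with character $\chi\sigma$. The functions factoring through any given congruence form an invariant subspace. Projecting onto the $\chi\sigma$-eigenspace, we obtain a nonzero $\chi\sigma$-eigenfunction $\psi$ that factors through a congruence with at most $R$ classes. Choose $\mathbf a$ with $\psi(\mathbf a)\ne0$. Each entry of $\mu\sigma(\mathbf b)$ equals $\psi(\mathbf a')/\psi(\mathbf a)$, where $\mathbf a'$ is obtained by replacing some $a_i$ with $m(u(\mathbf b),v(\mathbf b),a_i)$. This proves the claim.

**Step 3: the character globally.** The congruences of $F$ through which $\mu$ factors are closed under joins. Let $\theta$ be the largest one. We claim that the free generators of $F$ lie in at most $R$ classes of $\theta$.

Otherwise, choose $R+1$ pairwise incongruent generators. For each two of them, $x$ and $x'$, the function $\mu$ does not factor through $\operatorname{Cg}(x,x')$. By Lemma 2 there are tuples $\mathbf b,\mathbf b'$ with $\mu(\mathbf b)\ne\mu(\mathbf b')$ that differ in only one entry, where they equal $P(x,x',\mathbf c)$ and $P(x',x',\mathbf c)$ for some $P\in\Pi$.

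Let $\sigma$ send distinct variables to:

- the $R+1$ generators;
- all the parameters $\mathbf c$ and all the other entries of these tuples;
- the entries of one point at which $\varphi\ne0$.

The number of variables is bounded in terms of $R,k,l$ and $\Pi$, and we require $N_1$ to be at least this bound. The congruence given by Step 2 identifies two of the first $R+1$ variables. This contradicts the choice of their tuples $\mathbf b,\mathbf b'$, and proves the claim.

Choose one generator from each $\theta$-class that contains generators. Let $\eta$ be the endomorphism of $F$ sending every generator to the chosen one in its class. Its image has at most $R_1$ elements. Also $\mu\eta=\mu$, and hence $\chi\eta=\chi$.

**Step 4: descent.** Since $Z$ acts freely, there is a nowhere zero $\chi$-eigenfunction $\psi$ on $F^k$. Then $\psi\eta$ is another one. Both it and its reciprocal have rank at most $R_1$. So $\varphi'=\varphi/(\psi\eta)$ is $Z$-invariant and has $N_1$-local rank at most $RR_1$.

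Regard $\varphi'$ as a function on $F_{j-1}(X)^k$. It still has $N_1$-local rank at most $RR_1$. Indeed, any homomorphism $F_{j-1}(Y)\to F_{j-1}(X)$ lifts to some $\sigma:F_j(Y)\to F$. Average a decomposition of $\varphi'\sigma$ over $Z_j(Y)^k$. Each averaged summand factors through its original congruence and through $F_{j-1}(Y)^k$, hence through their common quotient.

We require $N_1$ to be large enough for the induction hypothesis with rank $RR_1$. Then $\varphi'$ has bounded rank, and so does $\varphi=\varphi'\cdot(\psi\eta)$. ∎

## 6. Proof of Theorem B

Keep the notation and the assumption of Section 5, and put $F=F_c$. For a finite algebra $D\in\mathsf V(B)$, define a submodule of $\Bbbk[F^k]$ by
$$K_D(X)=\bigcap_{h:F(X)\to D}\ker\big(\Bbbk[F(X)^k]\xrightarrow{\,h\,}\Bbbk[D^k]\big).$$
Homomorphisms $F(X)\to D$ correspond to points of $D^X$. So $\Bbbk[F^k]/K_D$ embeds in a finite direct sum of copies of $I_D$.

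**Proposition 7.** *Suppose that $U_1,\dots,U_t$ have order prime to $p$, and that $U_{t+1},\dots,U_c$ are elementary abelian $p$-groups. Then for every $k$, the module $K_B$ is finitely generated and $\Bbbk[F^k]/K_B$ is tame.*

*Proof.* It suffices to find a finitely generated submodule $J\subseteq K_B$ with tame quotient, since $K_B/J$ is then finitely generated. We use induction on $c-t$.

Suppose first that $c=t$. Take $N$ and $R'$ from Proposition 6, with $R=|B|$. Let $J$ be generated by the finite-dimensional spaces $K_B(Y)$ with $|Y|\le N$. A function annihilating $J(X)$ has $N$-local rank at most $|B|$, so it has rank at most $R'$.

Let $D$ be the free algebra of $\mathsf V(B)$ on $R'$ generators. Every homomorphism from $F(X)$ onto an algebra with at most $R'$ elements factors through $D$. So functions of rank at most $R'$ annihilate $K_D(X)$. By linear duality, $K_D\subseteq J$. Since $p\nmid|D|$, the quotient by $J$ is tame.

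Now let $c>t$, and put $C=B_t$. Let $\bar K\subseteq\Bbbk[F_t^k]$ be the module $K_C$ formed in $\mathsf V(C)$. By the first case, it is finitely generated with tame quotient.

**Step 1: $Z_j\otimes\Bbbk$ is tame for $j>t$.** Identify $B_j$ with $U_j\times B_{j-1}$, compatibly with the action of $U_j$. By (2) and induction on terms, a term $v$ acts as
$$(\mathbf u,\mathbf b)\mapsto\big(v(\mathbf u)+\hat v(\mathbf b),\ v(\mathbf b)\big).$$
Here $\hat v$ is a sum of functions $g(v_1(\mathbf b),\dots,v_l(\mathbf b))$, where the $v_i$ are terms, $g:B_{j-1}^l\to U_j$, and $l$ is the largest arity in the signature.

Send an element $v-v'$ of $Z_j(X)$ to its linear part $v(\mathbf u)-v'(\mathbf u)$ in $\operatorname{Hom}(U_j^X,U_j)$. This map commutes with substitutions. After extending scalars, its target is a quotient of a finite sum of copies of $P_{U_j}$.

Its kernel embeds in the module spanned by the functions $g(v_1,\dots,v_l)$. After extending scalars, that module is a quotient of a finite sum of copies of $\Bbbk[F_{j-1}^l]/K_{B_{j-1}}$, which is tame by induction.

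**Step 2: every element of $\bar K$ lifts to $K_B$.** Put $E=F(X)^k$ and $\bar E=F_t(X)^k$. By Lemma 3, $\Gamma(\bar E)$ has order prime to $p$, and the kernel of the surjection $\Gamma(E)\to\Gamma(\bar E)$ is a $p$-group. By the Schur–Zassenhaus theorem, this kernel has a complement $H$. Any $H$-orbit $O\subseteq E$ maps onto $\bar E$. Fix one, and choose a section $\iota:\bar E\to O$.

Let $h:F(X)\to B$ be a homomorphism, and let $\bar h:\bar E\to C^k$ be the induced map. Suppose that $a\in O$ and $g\in H$, and that $h(a)$ and $h(ga)$ have the same image in $C^k$. By Lemma 3 applied to $h(E)$, some $g^{p^e}$ fixes $h(a)$. Since $g$ has order prime to $p$, we get $h(ga)=h(a)$.

Thus $h\iota$ factors through $\bar h$ as a map of sets. The linear extension of $\iota$ therefore sends $\bar K(X)$ into $K_B(X)$. Lifting generators, we obtain a finitely generated submodule $J'\subseteq K_B$ that maps onto $\bar K$.

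**Step 3: the submodule $J$.** Call a permutation of $F(X)^k$ *elementary* if it applies $s_{(u(\mathbf b),v(\mathbf b))}$ to one coordinate and fixes the others, where $(u\approx v)\in\Sigma_j$ for some $j>t$.

Every homomorphism $F(X)\to B$ intertwines an elementary permutation with an element of the kernel of $\Gamma(B^k)\to\Gamma(C^k)$. In particular, elementary permutations preserve $K_B$. This kernel is a fixed finite $p$-group, so the $d$th power of its augmentation ideal over $\Bbbk$ vanishes for some $d$.

Let $J$ be spanned by the elements
$$(s_1-1)\cdots(s_d-1)[a]\qquad\text{and}\qquad(s_1-1)\cdots(s_e-1)\xi,$$
where the $s_i$ are elementary, $a\in F(X)^k$, $0\le e<d$ and $\xi\in J'(X)$. Then $J'\subseteq J\subseteq K_B$, and $J$ is invariant under elementary permutations. It is a finitely generated submodule: use new variables for the parameters of the $s_i$ and the entries of $a$, and let $\xi$ range over generators of $J'$.

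**Step 4: the quotient is tame.** Let $J_j$ be the image of $J$ in $\Bbbk[F_j^k]$, and put $Q_j=\Bbbk[F_j^k]/J_j$. Since $J_t\supseteq\bar K$, the module $Q_t$ is tame.

For $j>t$, let $\mathfrak a$ be the augmentation ideal of the group algebra of $Z_j(X)^k$. This group is generated by permutations induced by elementary ones. So $J_j$ is invariant under it and contains $\mathfrak a^d\,\Bbbk[F_j^k]$.

For each $e$ there is a natural surjection
$$(Z_j^k\otimes\Bbbk)^{\otimes e}\otimes\Bbbk[F_{j-1}^k]\longrightarrow \mathfrak a^e\,\Bbbk[F_j^k]\big/\mathfrak a^{e+1}\,\Bbbk[F_j^k],$$
which sends $z_1\otimes\dots\otimes z_e\otimes[\bar a]$ to $(z_1-1)\cdots(z_e-1)[a]$ for any lift $a$ of $\bar a$. Tensors whose last factor lies in $J_{j-1}$ go to classes represented in $J_j$.

Hence $Q_j$ has a finite filtration whose factors are quotients of the modules $(Z_j^k\otimes\Bbbk)^{\otimes e}\otimes Q_{j-1}$, for $e<d$. By Step 1 and induction on $j$, the module $Q_c$ is tame. ∎

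**Proof of Theorem B.** Let $A$ be a subdirect product of $A^1,\dots,A^n$, each with a Sylow tower. We use induction on $\max|A^i|$, the case of trivial algebras being clear. Refine each tower to a central series with elementary abelian layers. By induction, all proper quotients in these series are finitely based.

Let $\mathcal W$ be defined by the two-variable identities of $A$. It has finitely many binary terms. It is finitely based, by Birkhoff's theorem that the identities of a finite algebra in a fixed number of variables have a finite basis.

Let $\mathcal U_0$ be the variety of abelian members of $\mathcal W$. It is finitely based, since being abelian means that $m$ commutes with the basic operations. In an abelian algebra,
$$t(x_1,\dots,x_l)=\sum_i\big(t(y,\dots,x_i,\dots,y)-t(y,\dots,y)\big)+t(y,\dots,y).$$
So in such an algebra every identity follows from its two-variable instances, and $\mathcal U_0\subseteq\mathsf V(A)$.

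We reach $\mathsf V(A)$ from $\mathcal U_0$ by adjoining the algebras in the chosen series one at a time. It suffices to prove that each step preserves the finite basis property.

So let $\mathcal U$ be finitely based, with $\mathcal U_0\subseteq\mathcal U\subseteq\mathsf V(A)$. Let $D\to B$ be a step in one of the series, with $B\in\mathcal U$. Its layer $U$ is an elementary abelian $p$-group for some $p$. By the tower condition, any $p$-layers of $B$ come last, so Proposition 7 applies to $B$. We show that $\mathcal U'=\mathcal U\vee\mathsf V(D)$ is finitely based.

The variety $\mathcal U^+$ of Lemma 1 is finitely based, has bounded nilpotency class, and contains $\mathcal U'$. Let $F^+(X)$ be its free algebras, and put $T(X)=T(\theta(F^+(X)))$. Let $S(X)\subseteq T(X)$ consist of the differences $v-v'$ for which $v\approx v'$ holds in $D$. These represent exactly the identities of $\mathcal U'$.

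Suppose that $S$ is finitely generated as a module over $\mathbb Z$. Then the identities representing its generators define $\mathcal U'$ within $\mathcal U^+$, because they force every integral combination of their substitution instances to vanish. It remains to prove this finite generation.

Write the identities of the set $\Sigma$ from Lemma 1(2) in $k$ variables. We have a surjection
$$\epsilon:\bigoplus_{(u\approx v)\in\Sigma}\mathbb Z[(F^+)^k]\to T,\qquad[\mathbf a]\mapsto u(\mathbf a)-v(\mathbf a).$$
In $D$, the values $u(\mathbf a)-v(\mathbf a)$ lie in $U$. So $\epsilon^{-1}(S)$ contains $p$ times the domain of $\epsilon$, which is a finitely generated submodule. Let $S'$ be obtained from $\epsilon^{-1}(S)$ by factoring out this submodule and extending scalars to $\Bbbk$. Finite generation descends from $\Bbbk$ to $\mathbb F_p$, so it suffices to treat $S'$.

The linear algebra $U$ lies in $\mathcal U_0$, so it satisfies $\Sigma$. By (2), the value $u(\mathbf a)-v(\mathbf a)$ in $D$ therefore depends only on the image of $\mathbf a$ in $B^k$. Hence $S'$ contains $\bigoplus_\Sigma K^+$, where $K^+$ is the preimage of $K_B$ under $\Bbbk[(F^+)^k]\to\Bbbk[F^k]$.

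The kernel of this last map is finitely generated. Indeed, $B$ is finitely based, so by Lemma 2 the kernel of $F^+\to F$ is generated as an equivalence relation by the instances of finitely many pairs of terms.

By Proposition 7, $K^+$ is thus finitely generated with Noetherian quotient. Hence $S'$ is finitely generated, and so is $S$. ∎

## 7. Consequences

**Proof of Corollary C.** Theorem B gives (1)⇒(2), and (2)⇒(3) is trivial. If $p_i=p_j$ with $i<j$, apply Theorem A with $p=p_i$ and $q=p_{i+1}$. The resulting loop has the given pattern, so (3) fails. Multiplying it by cyclic groups even makes all factors of the pattern nontrivial. ∎

**Proof of Corollary D.** In case (3), any maximal chain of congruences is a Sylow tower. Case (1) is contained in case (2).

For (2), we use a theorem of Mayr and Szendrei [MS, §4]. If $\alpha$ is a supernilpotent congruence of a finite Mal'cev algebra, then there are congruences $\beta_i\le\alpha$ with meet $0$, and primes $p_i$, such that the classes of $\alpha/\beta_i$ have $p_i$-power size. Also, $A/\alpha$ is a product of algebras of prime power order [Ke, AMu]. Group these factors by prime and put the $p_i$-factor last. This gives a Sylow tower of $A/\beta_i$, so Theorem B applies. ∎

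Proposition 5 has a further consequence. A *clonoid* from $C$ to $U$ is a set of finitary functions from $C$ to $U$ that is closed under composition with term operations on both sides.

**Corollary E.** *Let $C$ be a finite nilpotent Mal'cev algebra, and let $U$ be a finite module over a ring, with $\gcd(|C|,|U|)=1$. Then there are only finitely many clonoids from $C$ to $U$.*

*Proof.* The clonoids are among the submodules, over $\mathbb Z$ and in the sense of Section 4, of $X\mapsto U^{C^X}$. Filtering $U$ with factors of prime order, Proposition 5 gives the ascending chain condition for these submodules. The descending chain condition holds for clonoids from any finite set to any finite Mal'cev algebra [AMa], so it holds here with target the additive group of $U$. The module therefore has finite length.

Choose $X$ so large that no composition factor vanishes at $X$. If two submodules agree at $X$, their sum modulo their intersection vanishes at $X$ and is therefore zero. So submodules are determined by subsets of the finite set $U^{C^X}$. ∎

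When $C$ is also a module over a ring, this is the open direction of Conjecture 1 of Fioravanti, Kompatscher and Rossi [FKR].

**Remark on the Three Subobjects Lemma.** In the loop $L$, the normal subloop $K=\{(0,y,y,w)\}$ and the quotient $L/K$ are abelian groups. For order 36, both are cyclic of order six. The binary Higgins commutator $[K,K]$ is trivial and $[L,K]$ is central. Hence $[[K,K],L]\vee[[L,K],K]$ is trivial.

However, the ternary commutator $[K,K,L]$ is not trivial. By [HV, Theorem 4.16], the commutator of the congruence of $K$ with itself corresponds to $[K,K]\vee[K,K,L]$. If this vanished, Corollary D(2) would give $L$ a finite basis. So the example depends on the failure of the Three Subobjects Lemma studied in [SV], at the triple $(K,K,L)$.

We do not claim that 36 is the least order of a counterexample. By Theorem B, the only smaller candidates are 12, 18, 20, 24 and 28.
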